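\documentclass{amsart}
\usepackage[body={6in, 8in}, a4paper]{geometry}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

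\begin{document}

\title[Selmer groups over arbitrary Galois extensions]{On the structure of Selmer groups over arbitrary Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the Galois structure of the $p$-primary Selmer group of an abelian variety to Tate--Shafarevich groups and local norm indices, with no restriction on the variety, the prime or the Galois group. One explicit twist of the variety decides whether the dual Selmer group is a trivial source module. When the Sylow $p$-subgroups are cyclic, we recover the whole Selmer group from its ranks and a finite diagram. We also show that the corresponding theorem of Burns, Macias Castillo and Wuthrich fails for every non-cyclic $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F/k$ is a Galois extension of number fields with group $G$ and $A$ is an abelian variety over $k$. We choose a prime $p$ and a Sylow $p$-subgroup $P$ of $G$, with fixed field $K$. For an intermediate field $L$, let $X(A/L)$ be the Pontryagin dual of the $p$-primary Selmer group $\Sel_p(A/L)$. Its torsion subgroup $T(A/L)$ is dual to the $p$-primary Tate--Shafarevich group modulo its divisible part. We put $\oX(A/L):=X(A/L)/T(A/L)$.

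Burns, Macias Castillo and Wuthrich \cite{BMW} study the $\ZZ_p[G]$-lattice $\oX(A/F)$ through the cokernels $T^F(A/L)$ of the norm maps $T(A/F)\to T(A/L)$. They impose five hypotheses on torsion, Tamagawa numbers, reduction and ramification. Their Theorem 2.2 is a criterion for projectivity. Their Theorem 2.7 assumes that $P$ is cyclic and rests on a theorem of Yakovlev \cite{Yak}. It says that the ranks and the diagram of groups $T^F(A/L)$ determine $\oX(A/F)$ over $\ZZ_p[P]$, and that $\oX(A/F)$ is a trivial source module if the diagram is zero. On the evidence of abstract lattices found by Elder, they expect that data of this kind will not suffice for non-cyclic $P$ \cite[Remark 3.6]{BMW}.

Later applications of Yakovlev's theorem, such as \cite{MC} and \cite{Tor}, also concern cyclic Sylow subgroups. For general $p$-groups there are recognition theorems for permutation lattices, due to Weiss \cite{Wei} and extended in \cite{Est}. These are inductive conditions on the invariants under a normal subgroup.

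This article goes further in three ways.

First, we characterise the trivial source property for \emph{every} $A$, $p$ and $G$. We construct one lattice $\cN$, depending only on $G$ and $p$, such that the property is equivalent to the vanishing of one finite group attached to the twist $\cN\otimes A$ over $k$ (Theorem \ref{source}). The projectivity criterion is likewise freed from all hypotheses (Theorem \ref{proj}).

Second, we treat the whole module $X(A/F)$ as well as its torsion-free quotient. For cyclic $P$ we recover it from the ranks and a diagram of modified Tate--Shafarevich groups. For arbitrary $G$ we recover it from its character and the group of one twist, which depends on a bound for the number of generators (Theorem \ref{structure}).

Third, we show that cyclicity is exactly the condition on $P$ under which \cite[Theorem 2.7]{BMW} holds. For every $p$ and every non-cyclic $p$-group there are abelian varieties for which both of its conclusions fail. If $P$ contains $(\ZZ/p)^3$, then no fixed finite family of twists determines the lattice (Theorem \ref{sharp}). For $P=(\ZZ/p)^2$ and large $p$, the trivial source criterion fails even for an elliptic curve whose Tate--Shafarevich groups have trivial $p$-part over all intermediate fields (Theorem \ref{cm}). None of these results assumes the finiteness of Tate--Shafarevich groups.

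References to \cite{BMW} are to the arXiv version. Two corrections to it are recorded in Remarks \ref{remf} and \ref{remv}.

\section{Statements of the results}

\subsection{Basic notations}
We set $M_p:=\ZZ_p\otimes M$, and write $M^\vee$ for a Pontryagin dual and $M^*$ for the linear dual of a lattice. Galois groups are denoted by $G_{L'/L}$, absolute Galois groups by $G_L$, residue fields by $\kappa_v$, and the dual of $A$ by $A^t$. The $\ZZ_p$-rank of $X(A/L)$ is $\srk(A/L)$. For $H\le G$ the rank of $X(A/F)_H$ is $\srk(A/F^H)$. A \emph{trivial source module} is a direct summand of a finitely generated permutation $\ZZ_p[G]$-module.

For a $\ZZ[G]$-lattice $N$, the \emph{twist} $N\otimes A$ is the abelian variety over $k$ whose geometric points are $N\otimes A(\bar k)$ with the diagonal Galois action \cite{MRS}. It is functorial in $N$ and becomes a power of $A$ over $F$. For example, $\ZZ[G/H]\otimes A$ is the Weil restriction of $A$ from $F^H$.

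\subsection{The invariants and the earlier hypotheses}
For an abelian variety $B$ over $k$ and an intermediate field $L$ we define finite groups
\[
\sha_F(B/L):=\Sel_p(B/F)^{G_{F/L}}/\mathrm{div},\qquad
C_F(B/L):=\ker\bigl(\sha_F(B/L)\to\sha_F(B/F)\bigr).
\]
Here $\mathrm{div}$ is the maximal divisible subgroup of the group of invariants. We also set
\[
\cL_F(B/L):=\cok\Bigl(\varprojlim_n\Sel^{(p^n)}(B^t/L)\to\bigoplus_v\bigl(B^t(L_v)/\mathrm{N}_{F_w/L_v}B^t(F_w)\bigr)_p\Bigr),
\]
where $v$ runs over the places of $L$, $w$ is a place of $F$ above $v$, and $\Sel^{(p^n)}$ is the Selmer group of multiplication by $p^n$.

The hypotheses of \cite{BMW} are (a)--(e) below. We add (f). \emph{None of them is assumed unless we say so.}
\begin{itemize}
\item[(a)] $A(K)$ has no point of order $p$.
\item[(b)] The Tamagawa numbers of $A$ over $K$ are prime to $p$.
\item[(c)] The $p$-adic places of $K$ are places of good reduction.
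\item[(d)] If $v\mid p$ ramifies in $F/K$, then $A$ is ordinary at $v$ and $A(\kappa_v)[p]=0$.
\item[(e)] $F/k$ is unramified wherever $A$ has bad reduction.
\item[(f)] If $v\nmid p$ ramifies in $F/K$, then $v$ is finite and $A(\kappa_v)[p]=0$.
\end{itemize}

Standard duality theorems give the following arithmetic description of our invariants.

\begin{proposition}\label{descent}
Put $H:=G_{F/L}$ and $\Theta:=B(F)[p^\infty]$.
\begin{enumerate}
\item[(i)] There are a group $\sha'$ and exact sequences
\begin{gather*}
0\to T(B/L)^\vee\to\sha'\to\cL_F(B/L)^\vee\to0,\\
H^1(H,\Theta)\to\sha'\to\sha_F(B/L)\to H^2(H,\Theta).
\end{gather*}
\item[(ii)] If $\Theta=0$ and $\sha(B/F)[p^\infty]$ is finite, then $C_F(B/L)=H^1(H,B(F))_p$. This is the $p$-part of the group of $B$-torsors over $L$ that have an $F$-point.
\item[(iii)] If $A$ satisfies (a)--(f) and $B$ is any twist of $A$, then $\sha_F(B/L)=T(B/L)^\vee$ and $C_F(B/L)=T^F(B/L)^\vee$.
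\end{enumerate}
\end{proposition}

\begin{remark}\label{remf}
A condition such as (f) is needed in \cite[Proposition 3.1 and Theorem 2.7]{BMW}, as the example in \S\ref{exf} shows. We read the results of that paper with (f) added.
\end{remark}

\subsection{The Galois structure of \texorpdfstring{$X(A/F)$}{X(A/F)}}
In the next three theorems $(Y,D)$ denotes either of the pairs
\[
\bigl(X(A/F),\ \sha_F\bigr),\qquad\bigl(\oX(A/F),\ C_F\bigr).
\]

\subsubsection{Projectivity results}

\begin{theorem}\label{proj}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $Y$ is projective over $\ZZ_p[G]$.
\item[(ii)] $D(A/K)=0$ and $\srk(A/F)\ge|P|\cdot\srk(A/K)$.
\item[(iii)] $D(A/F^H)=0$ and $\srk(A/F)=|H|\cdot\srk(A/F^H)$ for all elementary abelian $H\le P$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remv}
In \cite[Theorem 2.2(v)]{BMW} it is asserted that subgroups of order $p$ suffice in (iii). This is true when $P$ is cyclic or generalised quaternion. Theorem \ref{sharp}(ii) shows that it is false for every other $P$. The argument given there uses a Hochschild--Serre spectral sequence for Tate cohomology, which is not available.
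\end{remark}

\subsubsection{General results}
Put $Q:=\bigoplus_{H\le P}\ZZ[G/H]$, and let $J\subset\End_G(Q)$ be the inverse image of the Jacobson radical of $\End_G(Q)/p$. A $\ZZ$-basis of $J$ defines a homomorphism $a:Q^m\to Q$. A $\ZZ$-basis of $\Hom_G(Q,\ker a)$ then defines a homomorphism $b:Q^n\to\ker a$. We set
\[
\cN:=\ZZ[G]\oplus\ker b.
\]

\begin{theorem}\label{source}
The module $Y$ is a trivial source $\ZZ_p[G]$-module if and only if $D(\cN\otimes A/k)=0$.
\end{theorem}

By Proposition \ref{descent} this has the following consequence.

\begin{corollary}
Put $B:=\cN\otimes A$. If $A(F)[p]=0$, then $X(A/F)$ is a trivial source module if and only if $T(B/k)=0$ and $\cL_F(B/k)=0$. If (a)--(f) hold, then $\oX(A/F)$ is a trivial source module if and only if $T^F(B/k)=0$.
\end{corollary}

\begin{theorem}\label{structure}\
\begin{enumerate}
\item[(i)] Suppose that $P$ is cyclic, and let $K=F_0\subset\dots\subset F_n=F$ be the subextensions of $F/K$. Consider the diagram of restriction and corestriction maps
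\[
D(A/F_0)\leftrightarrows D(A/F_1)\leftrightarrows\dots\leftrightarrows D(A/F_n),
\]
with the action of the normaliser of $G_{F/F_i}$ on the $i$-th term. It determines $Y$ up to trivial source summands. Together with the integers $\srk(A/F_i)$ it determines $Y$ up to isomorphism of $\ZZ_p[P]$-modules.
\item[(ii)] For every $G$ and $r\ge1$ there is a $\ZZ[G]$-lattice $\cN_r$ with the following property. Among all $A$ with $\dim_{\FF_p}\Sel_p(A/F)^P[p]\le r$, the $\ZZ_p[G]$-module $Y$ is determined by the character of $\QQ_p\otimes Y$ and the $\End_G(\cN_r)$-module $D(\cN_r\otimes A/k)$.
\end{enumerate}
\end{theorem}

The case of (i) in which $Y=\oX(A/F)$ and (a)--(f) hold is \cite[Theorem 2.7]{BMW}.

\subsubsection{Optimality}

\begin{theorem}\label{sharp}
For every prime $p$ and finite $p$-group $P$ there is a Galois extension $F/k$ with group $P$ for which the following claims hold. All varieties $A$ and $A'$ in them are defined over $k$ and satisfy (a)--(f).
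\begin{enumerate}
\item[(i)] If $P$ is not cyclic, there are isogenous $A$ and $A'$ with $T^F(A/L)=T^F(A'/L)=0$ for all intermediate $L$, such that $\oX(A'/F)$ is a trivial source module and $\oX(A/F)$ is not.
\item[(ii)] If $P$ contains $(\ZZ/p)^2$, there is an $A$ for which $\oX(A/F)$ is not projective, although $T^F(A/F^H)=0$ and $\srk(A/F)=p\cdot\srk(A/F^H)$ for all $H$ of order $p$.
\item[(iii)] If $P$ contains $(\ZZ/p)^3$, then for every $\ZZ[P]$-lattice $N$ there are isogenous $A$ and $A'$ with $\oX(A/F)\not\cong\oX(A'/F)$ and $C_F(N\otimes A/k)\cong C_F(N\otimes A'/k)$ as $\End_P(N)$-modules.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{cm}
Let $E$ be the curve $y^2=x^3-x$ over $k=\QQ(\sqrt5,\sqrt6)$. For all sufficiently large $p$ there is an extension $F/k$ with group $(\ZZ/p)^2$ for which $E$ satisfies (a)--(f) and the following claims hold.
\begin{enumerate}
\item[(i)] $T(E/L)=0$ for all $k\subseteq L\subseteq F$, but $X(E/F)$ is not a trivial source module.
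\item[(ii)] There are isogenous twists $A$ and $A'$ of $E$ with $T(A/k)\cong T(A'/k)$ and $T(A/L)=T(A'/L)=0$ for all $k\subsetneq L\subseteq F$, but with $\oX(A/F)\not\cong\oX(A'/F)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide whether $\cN_r$ can be chosen independently of $r$ when $P$ is non-cyclic and contains no $(\ZZ/p)^3$. Also, Theorem \ref{sharp}(i) concerns the groups $T^F(A/L)$, as does \cite[Theorem 2.7]{BMW}. For the full groups $T(A/L)$ our only counterexamples are those of Theorem \ref{cm}, and the twists in its part (ii) need not satisfy (e).
\end{remark}

\subsection{A consequence for ranks}
The following bound contains \cite[Theorem 2.9(iii)]{BMW}.

\begin{corollary}\label{ranks}
An irreducible character $\rho$ of $P$ occurs in $\overline{\QQ}_p\otimes X(A/F)$ with multiplicity at most $\rho(1)\bigl(\srk(A/K)+\dim_{\FF_p}C_F(A/K)[p]\bigr)$.
\end{corollary}

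\section{Proofs}

After some general observations, we prove the positive results in \S\S\ref{pfproj}--\ref{pfstructure}. In \S\ref{heights} and \S\ref{stable} we construct extensions with controlled Selmer groups, and in \S\ref{pfsharp} we deduce Theorem \ref{sharp}. Theorem \ref{cm} is proved in \S\ref{pfcm}.

\subsection{General observations}\label{general}
We abbreviate $\Ext^1_{\ZZ_p[H]}$ to $\Ext^1_H$.

\begin{lemma}\label{ext}
For $H\le G$ and a $\ZZ[G]$-lattice $N$ there is an isomorphism
\[
D(N\otimes A/F^H)\cong\Ext^1_H(Y,N_p),
\]
natural in $N$. Moreover $D(A/F^H)$ is dual to the torsion subgroup of $Y_H$.
\end{lemma}

\begin{proof}
Put $N':=N\otimes\QQ_p/\ZZ_p$. In the exact sequence
\[
\Hom_H(Y,N\otimes\QQ_p)\to\Hom_H(Y,N')\to\Ext^1_H(Y,N_p)\to0
\]
the first term is divisible and the last is finite. Hence $\Ext^1_H(Y,N_p)=\Hom_H(Y,N')/\mathrm{div}$. Since $\Sel_p(N\otimes A/F)=N\otimes\Sel_p(A/F)=\Hom(X(A/F),N')$, this gives the isomorphism for $\sha_F$. An element of $\Hom(X(A/F),N')$ lies in the maximal divisible subgroup exactly when it factors through $\oX(A/F)$. This gives the isomorphism for $C_F$. For the last claim take $N=\ZZ$.
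\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $\Sel'\subseteq H^1(L,B[p^\infty])$ be the inverse image of $\Sel_p(B/F)$, and put $\sha':=\Sel'/\mathrm{div}$. Inflation--restriction gives an exact sequence
\[
H^1(H,\Theta)\to\Sel'\to\Sel_p(B/F)^H\to H^2(H,\Theta).
\]
Its outer terms are finite, so the middle map is surjective on divisible parts. This yields the second sequence in (i).

A class lies in $\Sel'$ exactly when its image in each $H^1(L_v,B)$ lies in $H^1(H_w,B(F_w))$, where $H_w$ is the decomposition group. By Tate's local duality this group is dual to $B^t(L_v)/\mathrm NB^t(F_w)$. It is finite, and it is zero for almost all $v$. The Cassels--Poitou--Tate sequence \cite[I, \S6]{Mil} says that the image of $H^1(L,B[p^\infty])$ in $\bigoplus_vH^1(L_v,B)[p^\infty]$ is the annihilator of $\varprojlim\Sel^{(p^n)}(B^t/L)$. Therefore $\Sel'/\Sel_p(B/L)\cong\cL_F(B/L)^\vee$, and the first sequence follows.

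In the situation of (ii) we have $\oX(B/F)^*=B(F)_p$, so (ii) follows from Lemma \ref{ext}.

For (iii), note that (a) gives $A(F)[p]=0$, because $P$ is a $p$-group. Hence $\Theta=0$. We claim that $\ZZ_{(p)}\otimes A(F_w)$ is cohomologically trivial over $P_w$ for every $w$. For infinite $w$ the group $P_w$ is trivial, and for finite $w$ there are three cases.
\begin{itemize}
\item If $w$ is unramified over $K$, then $A(F_w)$ has the cohomology of the group of $\kappa_w$-rational components of the N\'eron model \cite[\S4]{Maz}. This group has order prime to $p$ by (b).
\item If $w\nmid p$ is ramified over $K$, then $A(F_w)$ is uniquely $p$-divisible by (e) and (f).
\item If $w\mid p$ is ramified over $K$, then (c) and (d) imply that the norm maps of $A$ and $A^t$ are surjective in all subextensions \cite{LR}. By local duality $\hat H^0$ and $H^1$ then vanish for all subgroups of $P_w$.
\end{itemize}
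Cohomological triviality can be tested on Sylow subgroups and is preserved by tensoring with a lattice. Thus $H^1(H_w,B(F_w))_p=0$ for all $H$ and $w$. It follows that $\Sel_p(B/L)=\Sel'=\Sel_p(B/F)^H$, which proves (iii).
\end{proof}

We shall use Auslander's method of projectivisation (cf.\ \cite[II.2]{ARS}). Fix a $\ZZ[G]$-lattice $N$ and put $\Lambda:=\End_G(N_p)$. For a $\ZZ_p[G]$-module $M$ put $M^\dagger:=\Hom_G(M,N_p)$, a left $\Lambda$-module. Let $\operatorname{add}N_p$ be the category of direct summands of finite powers of $N_p$. For $M'\in\operatorname{add}N_p$ we have
\begin{equation}\label{yoneda}
\Hom_G(M,M')=\Hom_\Lambda(M'^\dagger,M^\dagger),
\end{equation}
as one sees by taking $M'=N_p$. So $\dagger$ is an anti-equivalence between $\operatorname{add}N_p$ and finitely generated projective $\Lambda$-modules. Since $\Lambda$ is finite over $\ZZ_p$, finitely generated $\Lambda$-modules have projective covers.

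\subsection{The proofs of Theorem \ref{proj} and Corollary \ref{ranks}}\label{pfproj}
By Lemma \ref{ext} and Nakayama's lemma, $Y$ is generated over $\ZZ_p[P]$ by $\srk(A/K)+\dim D(A/K)[p]$ elements. This proves the corollary. Under (ii) we obtain a surjection $\ZZ_p[P]^{\srk(A/K)}\to Y$, which is bijective by comparison of ranks. So $Y$ is projective over $\ZZ_p[P]$, and hence over $\ZZ_p[G]$.

Conversely, (i) makes $Y$ free over every subgroup of $P$, and so implies (ii) and (iii). Finally, under (iii) the first argument shows that $Y$ is free over every elementary abelian subgroup of $P$. Chouinard's theorem \cite[Chapter 5]{Ben} says that projectivity over $\FF_p[P]$ is detected on these subgroups. Thus $Y/p$ is free over $\FF_p[P]$, and the lattice $Y$ is free over $\ZZ_p[P]$. \qed

\subsection{The proof of Theorem \ref{source}}
It is classical that a lattice is a summand of a permutation lattice exactly when it has no non-split extension by any coflasque lattice \cite{CTS}. The point of the next result is that a single lattice suffices. With Lemma \ref{ext} it proves Theorem \ref{source}.

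\begin{proposition}
A finitely generated $\ZZ_p[G]$-module $M$ is a trivial source module if and only if $\Ext^1_G(M,\cN_p)=0$.
\end{proposition}

\begin{proof}
The trivial source modules are the objects of $\operatorname{add}Q_p$. We have $\Ext^1_G(Q_p,Q_p)=0$, since permutation lattices have trivial $H^1$. By construction every map $Q\to\ker a$ lifts through $b$. In particular $b$ is surjective, because $\ZZ[G]$ is a summand of $Q$. The long exact sequence now gives $\Ext^1_G(Q_p,(\ker b)_p)=0$. Moreover $\Ext^1_G(M,\ZZ_p[G])=\Ext^1_{\ZZ_p}(M,\ZZ_p)$ vanishes exactly when $M$ is a lattice. So the condition is necessary.

Suppose conversely that $\Ext^1_G(M,\cN_p)=0$. Then $M$ is a lattice, and every map $M\to(\ker a)_p$ lifts through $b$. We use $\dagger$ with $N=Q$. The radical of $\Lambda$ is $J_p$, and for any module $M'$ the submodule $J_pM'^\dagger$ consists of the maps $M'\to Q_p$ that factor through $a$.

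By \eqref{yoneda} there is a map $\iota:M\to M_0$ with $M_0\in\operatorname{add}Q_p$ such that $\iota^\dagger$ is a projective cover. Put $M':=\cok\iota$. Then $M'^\dagger=\ker\iota^\dagger\subseteq J_pM_0^\dagger$.

Take $u\in M'^\dagger$ and view it as a map on $M_0$. We can write $u=av$ with $v:M_0\to Q_p^m$. The map $v\iota$ takes values in $(\ker a)_p$, so $v\iota=bw$ for some $w:M\to Q_p^n$. As $\iota^\dagger$ is surjective, $w=w'\iota$ for some $w':M_0\to Q_p^n$. Now $v-bw'$ factors through $M'$, and $a(v-bw')=u$. Hence $u\in J_pM'^\dagger$.

Nakayama's lemma gives $M'^\dagger=0$, so $\iota^\dagger$ is bijective. Passing to the summand $\ZZ_p[G]$ of $Q_p$, we see that $\iota^*:M_0^*\to M^*$ is bijective. Since $M$ is a lattice, $\iota$ is an isomorphism.
\end{proof}

\subsection{The proof of Theorem \ref{structure}}\label{pfstructure}

\begin{lemma}\label{present}
Let $N$ be a $\ZZ[G]$-lattice and let $0\to M_1\xrightarrow{j}M_0\to Y\to0$ be exact, with $M_0,M_1\in\operatorname{add}N_p$ and $\Ext^1_G(M_0,N_p)=0$. Then $Y\cong Y_0\oplus M$, where $M$ is a summand of $M_0$ and $Y_0$ depends only on the $\Lambda$-module $\Ext^1_G(Y,N_p)$.
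\end{lemma}

\begin{proof}
The map $j^\dagger$ is a projective presentation of $\Ext^1_G(Y,N_p)$. It is therefore the direct sum of the minimal presentation, an isomorphism, and a map with target zero. The minimal presentation is unique up to isomorphism, so it equals $j_0^\dagger$ for a map $j_0$ in $\operatorname{add}N_p$ that is unique up to isomorphism. Thus $j$ is the sum of $j_0$, an isomorphism, and a map $0\to M$. Take $Y_0:=\cok j_0$.
\end{proof}

To prove (i), take $N=Q$. A set of $s$ generators of $\Ext^1_G(Y,Q_p)$ defines an extension $0\to Q_p^s\to M_0\to Y\to0$ whose connecting map $(Q_p^s)^\dagger\to\Ext^1_G(Y,Q_p)$ is surjective. Then $\Ext^1_G(M_0,Q_p)=0$. Equivalently, $(M_0)_H$ is torsion-free for all $H\le P$. Over a cyclic $p$-group, a lattice with this property is a permutation lattice (\cite{Yak}, \cite[Theorem A]{TW}). As $M_0$ is a summand of the module induced from its restriction to $P$, it lies in $\operatorname{add}Q_p$. (For lattices, such resolutions appear in \cite[Theorem C]{TW}.) So Lemma \ref{present} applies.

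By Lemma \ref{ext} and Shapiro's lemma, $\Ext^1_G(Y,Q_p)=\bigoplus_iD(A/F_i)$. The ring $\End_G(Q)$ is spanned by double coset maps. Each acts as a composite of a restriction, a conjugation between subgroups of $P$, and a corestriction. Conjugate subgroups of the cyclic group $P$ are equal, so the diagram determines the $\Lambda$-module. Hence $Y\cong Y_0\oplus M$, with $Y_0$ determined by the diagram and $M$ a trivial source module. Over $P$ the module $M$ is a sum of modules $\ZZ_p[P/H]$. Their multiplicities are determined by the ranks of the modules $M^H$, and so by $Y_0$ and the integers $\srk(A/F_i)$.

For (ii), the Jordan--Zassenhaus theorem shows that the submodules of finite index in $\ZZ[G]^r$ fall into finitely many isomorphism classes. Let $\cN_r$ be the direct sum of a set of representatives. By Nakayama's lemma there is a surjection $M_0:=\ZZ_p[G]^r\to Y$. By Maschke's theorem its kernel $M_1$ is a summand of a submodule of finite index in $M_0$. That submodule is the completion of its intersection with $\ZZ[G]^r$. So Lemma \ref{present} applies with $N=\cN_r$, and $M$ is projective. A projective $\ZZ_p[G]$-module is determined by its character \cite[(32.1)]{CR}, which completes the proof. \qed

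\subsection{Prescribing heights modulo \texorpdfstring{$p$}{p}}\label{heights}
Let $E$ be an elliptic curve over a number field $k_0$, with good reduction at the $p$-adic places and with geometric component groups of order prime to $p$. Put $W:=E[p]$, $S(L):=\Sel^{(p)}(E/L)$ and $S:=S(k_0)$. Fix $m\ge1$, put $k':=k_0(W,\mu_{p^m})$, and assume the following.
\begin{itemize}
\item[$(*)$] $W$ is absolutely irreducible, and some $\sigma\in G_{k_0(\mu_{p^m})}$ with $W^\sigma=0$ generates a normal subgroup of $G_{k'/k_0}$ of order prime to $p$.
\end{itemize}
In particular $H^1(G_{k'/k_0},W)=0$.

Following Mazur and Rubin, we call a finite place $v\nmid p$ of good reduction \emph{silent} if $E(\kappa_v)[p]=0$. At such a place all local cohomology groups of $W$ vanish. Let $\Omega$ be the maximal pro-$p$ extension of $k_0$ in which only silent places ramify. Silence is unaffected by residue extensions of $p$-power degree, so $\Omega$ has the same description over each finite subextension $L$. For such $L$ we have $E(L)[p]=0$. The proof of Proposition \ref{descent}(iii) therefore gives
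\begin{equation}\label{control}
S(L)^\vee=X(E/L)/p,\qquad S(L)=S(L')^{G_{L'/L}}
\end{equation}
for every finite Galois extension $L'/L$ inside $\Omega$.

We need a pairing which is a version modulo $p$ of the height of Mazur and Tate. For the use of such heights in descent see \cite{BD}. We give a direct construction.

Cup products are formed with the Weil pairing $\langle\,,\rangle$, and roots of unity are written additively. Represent the elements of $S$ by cocycles, linearly. For $x,y\in S$ the class of $x\cup y$ in $H^2(k_0,\mu_p)$ is locally trivial, hence trivial. Choose cochains $\epsilon_{x,y}$, bilinear in $x$ and $y$, with $d\epsilon_{x,y}=x\cup y$. Let $\Sigma$ be a finite set of places containing the infinite, $p$-adic and bad places, such that all these cochains factor through the Galois group $G_\Sigma$ of the maximal extension unramified outside $\Sigma$.

Let $\cX$ be the group of characters $G_{k_0}\to\ZZ/p$ that are locally trivial at $\Sigma$ and ramified only at silent places. At a silent place $v\notin\Sigma$ we have $y=db_v$ for a unique $b_v\in W$, and $\epsilon_{x,y}+x\cup b_v$ is an unramified local cocycle. For $\chi\in\cX$ define
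\[
h_\chi(x,y):=\sum_{v\notin\Sigma\text{ silent}}\inv_v\bigl(\chi\cup(\epsilon_{x,y}+x\cup b_v)\bigr)\in\tfrac1p\ZZ/\ZZ=\FF_p.
\]
Only places at which $\chi$ ramifies contribute, and $h_\chi$ is linear in $\chi$.

The form $h_\chi$ does not depend on the choice of cochains on $G_\Sigma$. Adding a cocycle to $\epsilon$ has no effect, by reciprocity. Replacing $(x,\epsilon)$ by $(x+dw,\epsilon+w\cup y)$ changes the local cocycle by $d(w\cup b_v)$. Replacing $(y,\epsilon)$ by $(y+dw,\epsilon-x\cup w)$ leaves it unchanged. So $\chi\mapsto h_\chi$ commutes with automorphisms of $k_0$ that preserve $E$ and $\Sigma$.

\begin{lemma}\label{height}\
\begin{enumerate}
\item[(i)] Let $h$ be a bilinear form on $S$ that is symmetric if $p$ is odd and alternating if $p=2$. There is a character $G_{k_0}\to\ZZ/p^m$, surjective on inertia at two silent places and unramified elsewhere, whose reduction $\chi$ lies in $\cX$ and satisfies $h_\chi=h$.
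\item[(ii)] Let $\chi_1,\dots,\chi_n\in\cX$ be independent, let $L$ be the field that they cut out, and let $g_1,\dots,g_n$ be the dual basis of $G_{L/k_0}$. Suppose that $z\in S(L)$ and that $x_i:=(g_i-1)z$ lies in $S$ for all $i$. Then $\sum_ih_{\chi_i}(x_i,y)=0$ for all $y\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The evaluation map $G_{k'}\to\Hom(S,W)$ is surjective. Indeed, by absolute irreducibility its image is $\Hom(S/S_0,W)$ for some subspace $S_0$, and $S_0\subseteq H^1(G_{k'/k_0},W)=0$.

For $\tau\in G_{k'}$ and any $g\in G_{k_0}$ we have
\begin{equation}\label{eps}
\epsilon_{x,y}(\tau g)=\epsilon_{x,y}(\tau)+\epsilon_{x,y}(g)-\langle x(\tau),y(g)\rangle.
\end{equation}
The cocycles in $S$ vanish on the commutator subgroup of $G_{k'}$. So $\epsilon_{x,y}$ is additive there, and
\[
\epsilon_{x,y}([\tau,\tau'])=\langle x(\tau'),y(\tau)\rangle-\langle x(\tau),y(\tau')\rangle.
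\]
Fix an isomorphism of groups $\mu_{p^m}\cong p^{-m}\ZZ/\ZZ$. By the surjectivity above, the right-hand side can be made equal to $\alpha(x)\beta(y)+\beta(x)\alpha(y)$ for any $\alpha,\beta\in S^\vee$. The form $h$ is a sum of such forms. Hence there is $c\in[G_{k'},G_{k'}]$ with $\epsilon_{x,y}(c)=h(x,y)$ for all $x,y$.

The group $\Xi:=H^1(G_\Sigma,\mu_{p^m})$ is finite. Choose a finite quotient of $G_\Sigma$ through which $G_{k'/k_0}$, the cochains above and cocycles representing $\Xi$ all factor. By Chebotarev's theorem there are distinct places $v,v'\notin\Sigma$ which, for suitable extensions to $\bar k_0$, have Frobenius elements $c\sigma$ and $\sigma$ in this quotient. They are silent and split in $k_0(\mu_{p^m})$.

Local duality gives a local character $\theta_v$ with values in $\ZZ/p^m$ such that $\inv_v(\theta_v\cup\xi)=\xi(\mathrm{Fr}_v)$ for all unramified classes $\xi$ with values in $\mu_{p^m}$. It is surjective on inertia. Define $\theta_{v'}$ in the same way. For $\xi\in\Xi$ we have $\xi(c\sigma)=\xi(\sigma)$, so $(\theta_v,-\theta_{v'})$ is orthogonal to $\Xi$. By global duality \cite[Theorem 2.3.4]{MR1} there is therefore a global character that is locally trivial at $\Sigma$, is unramified outside $\{v,v'\}$, and agrees with $\theta_v$ and $-\theta_{v'}$ on inertia. Let $\chi$ be its reduction.

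Each cocycle in $S$ takes the same value at $c\sigma$ and $\sigma$. Hence $b_v=b_{v'}$, and the terms $x\cup b_v$ and $x\cup b_{v'}$ cancel in $h_\chi$. By \eqref{eps} we obtain
\[
h_\chi(x,y)=\epsilon_{x,y}(c\sigma)-\epsilon_{x,y}(\sigma)=h(x,y).
\]

(ii) Shapiro's lemma identifies $H^1(L,W)$ with $H^1(k_0,\mathrm{Map}(\FF_p^n,W))$, where $(gf)(t)=g\,f(t-(\chi_i(g))_i)$. No subquotient of this module has non-zero invariants, so $H^1$ is left exact on its subquotients and their sums. The class $z$ is killed by all products $(g_i-1)(g_j-1)$. It therefore comes from the submodule of affine functions, and is represented by a cocycle
\[
g\mapsto\Bigl(t\mapsto u(g)+\sum_it_i\,x_i(g)\Bigr).
\]
Here $du=\sum_i\chi_i\cup x_i$, and $u|_{G_L}$ represents $z$. The coefficient of $t_i$ is a cocycle representing $(g_i-1)z$, so after adding a coboundary we may take it to be our chosen cocycle $x_i$.

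The cochain $\omega:=u\cup y+\sum_i\chi_i\cup\epsilon_{x_i,y}$ is a $2$-cocycle, so its local invariants sum to zero. At $v\in\Sigma$ it is the cup product of two local Kummer classes, and its invariant vanishes. At a non-silent $v\notin\Sigma$ it is unramified, and its invariant again vanishes. At a silent $v\notin\Sigma$ we have
\[
\omega+d(u\cup b_v)=\sum_i\chi_i\cup(\epsilon_{x_i,y}+x_i\cup b_v).
\]
Summing over $v$ proves (ii).
\end{proof}

\subsection{Unramified extensions in which the Selmer rank does not grow}\label{stable}

\begin{proposition}\label{nogrowth}
For every finite $p$-group $P$ there are an everywhere unramified Galois extension $F/k$ with group $P$ and an elliptic curve $E$ over $k$ such that
\[
\srk(E/F)=\srk(E/k)>0.
\]
Moreover $E(k)[p]=0$, the N\'eron model of $E$ has connected fibres, and $E$ has good reduction above $p$.
\end{proposition}

\begin{proof}
We may assume that $P\neq1$. We build the extension along a central series, as in the method of Scholz and Reichardt. At each stage we twist by a deep layer of an auxiliary cyclic extension, in which the rank has already stopped growing. Define $d$ by $p^d=|P|^2$.

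\emph{Step 1: the curve and the base field.}
If $p\neq37$, let $E$ be $y^2+y=x^3-x$ and $q:=37$. If $p=37$, let $E$ be $y^2+y=x^3+x^2$ and $q:=43$. The discriminant is $\pm q$, and $G_\QQ\to\mathrm{Aut}(E[\ell])$ is surjective for all primes $\ell$ \cite[5.5.6, 5.5.7]{Ser}. In particular $E$ has no non-zero torsion point over a quadratic field.

By Hilbert's irreducibility theorem, the points with $x\in q\ZZ$ generate infinitely many quadratic fields. All are unramified at $q$. Let $k_0$ be the compositum of $\QQ(\mu_p,\sqrt{-1})$ with $2d$ of them. The corresponding points lie in distinct eigenspaces for the Galois action, so
\[
r:=\dim S\ge\srk(E/k_0)\ge2d.
\]

If $p=2$, then $r$ is even. Indeed, $k_0$ is then multiquadratic of degree at least $4$. It has an even number of infinite places and an even number of places above $q$, so $E/k_0$ has root number $1$. Monsky's $2$-parity theorem \cite{Mon}, applied to the quadratic twists of $E/\QQ$, shows that $\srk(E/k_0)$ is even. The Cassels pairing then shows that $r$ is even.

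The inertia groups at $q$ act on $W$ through non-trivial transvections, and together they generate $\mathrm{SL}_2(\FF_p)$. So the Galois image is $\mathrm{SL}_2(\FF_p)$ over every extension of $k_0$ that is unramified at $q$. In particular $(*)$ holds for every $m$, with $\sigma$ acting as $-1$ if $p$ is odd and with order $3$ if $p=2$.

\emph{Step 2: prescribing ramification.}
Let $L$ be a finite extension of $k_0$ in $\Omega$, and suppose that local characters with values in $\ZZ/p$ are given at finitely many finite places. We claim that some character $G_L\to\ZZ/p$ agrees with them on inertia and is otherwise ramified only at silent places.

Only finitely many non-trivial $a\in L^\times/L^{\times p}$ have all valuations divisible by $p$. For each of them $L(a^{1/p})$ is unramified at $q$, and so is linearly disjoint from $L(W)$ over $L$. Choose a silent place that is inert in it and is not one of the given places. Let $\Sigma'$ be the set of chosen places. Then
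\[
\prod_{v\notin\Sigma'}\mathcal O_v^\times/\mathcal O_v^{\times p}\longrightarrow\mathbb A_L^\times/L^\times\mathbb A_L^{\times p}
\]
is injective. Indeed, an element of the kernel comes from some $a$ whose valuations are divisible by $p$ and which is a $p$-th power at $\Sigma'$, and such an $a$ is a $p$-th power. So every character of the left-hand side extends to the right-hand side. Class field theory gives the claim.

\emph{Step 3: the auxiliary characters.}
There is a $d$-dimensional space of forms on $S$, of the kind allowed in Lemma \ref{height}(i), whose non-zero members are non-degenerate. For odd $p$ use the forms $\mathrm{Tr}(axy)$ on $\FF_{p^r}$. For $p=2$ use the forms $\mathrm{Tr}(a\det(x,y))$ on $(\FF_{2^{r/2}})^2$.

Put $\cG:=G_{\Omega/k_0}$, and let $m$ be a large integer to be fixed in Step 5. Applying Lemma \ref{height}(i) to a basis of this space gives
\[
\underline\chi=(\chi_1,\dots,\chi_d):\cG\to(\ZZ/p^m)^d.
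\]
The reductions of the $\chi_j$ are independent, so $\underline\chi$ is surjective.

If $L/k_0$ is a cyclic extension inside the field cut out by $\underline\chi$, then $S(L)=S$. Otherwise, for a generator $\gamma$ of $G_{L/k_0}$, there would be $z\in S(L)$ with $0\ne(\gamma-1)z\in S$. Such a $z$ is fixed by $\gamma^p$, so by \eqref{control} it is defined over the subextension of degree $p$. Lemma \ref{height}(ii) would then contradict non-degeneracy.

Let $\cV$ be the direct limit of the spaces $\Hom(X(E/L),\QQ_p)$ over the finite extensions $L$ of $k_0$ in $\Omega$. The invariants of $G_{\Omega/L}$ in $\cV$ have dimension $\srk(E/L)$. For $e\ge0$, let $t$ be least with $p^t>p^er$ and put $n(e):=e+t$. This number does not depend on $m$. We claim the following.
\begin{itemize}
\item[$(**)$] Let $U\le\cG$ be open of index $p^e$ and let $1\le j\le d$. Some $g\in U$ acts trivially on $\cV^{U\cap\ker\underline\chi}$ and satisfies $\chi_j(g)=p^{n(e)}$ and $\chi_l(g)=0$ for $l\ne j$.
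\end{itemize}
Let $\psi$ be a character of $\underline\chi(U)$ that occurs in $\cV^{U\cap\ker\underline\chi}$. Extend it to $(\ZZ/p^m)^d$, and let $L$ be the cyclic extension that it cuts out. By \eqref{control}, a Galois extension of degree $p$ inside $\Omega$ multiplies $\dim S(\cdot)$ by at most $p$. Hence $\srk(E/L\Omega^U)\le p^er$. All $\QQ_p$-conjugates of $\psi$ contribute to this rank, so the order of $\psi$ divides $p^t$. Thus all $p^t$-th powers in $U$ act trivially on $\cV^{U\cap\ker\underline\chi}$. Since $\underline\chi(U)$ contains $p^e(\ZZ/p^m)^d$, this proves $(**)$.

\emph{Step 4: one central extension.}
For open $U\le\cG$ put $U_j:=U\cap\bigcap_{l>j}\ker\chi_l$. Call a homomorphism $f:U\to\Delta$ to a finite $p$-group \emph{$j$-stable} if
\[
f(U_j)=\Delta\qquad\text{and}\qquad\cV^{U_j\cap\ker f}=\cV^{U_j}.
\]
Suppose that $f$ is $(j-1)$-stable. Let $\tilde\Delta\to\Delta$ be a central extension with kernel $\langle z\rangle$ of order $p$, and let $\tilde f:U\to\tilde\Delta$ lift $f$. Put $p^e:=[\cG:\ker\tilde f]$ and $n:=n(e)$, and assume $n<m$. Define
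\[
U':=\{u\in U:\chi_j(u)\equiv0\bmod p^n\},\qquad\lambda:=p^{-n}\chi_j\bmod p,\qquad f':=\tilde f z^\lambda:U'\to\tilde\Delta.
\]
We claim that $f'$ is $j$-stable.

Apply $(**)$ to $\ker\tilde f$. The resulting element $g$ lies in $U'_j$ and has $f'(g)=z$. Since also $U_{j-1}\subseteq U'_j$, we get $f'(U'_j)=\tilde\Delta$.

Now let $v\in\cV$ be fixed by $U'_j\cap\ker f'$. This group contains $\ker\tilde f\cap\ker\underline\chi$, so $g$ fixes $v$. Together with $g$ it generates $U'_j\cap\ker f$, which therefore fixes $v$. As $f$ is $(j-1)$-stable, $U_{j-1}$ fixes $v$. Finally $U'_j=U_{j-1}(U'_j\cap\ker f)$, so $U'_j$ fixes $v$. This proves the claim.

\emph{Step 5: the induction.}
Choose surjections $P=\Delta_{d/2}\to\dots\to\Delta_0=1$ with central kernels of order $p$. We construct, for each $i$, an open subgroup $U$ and an everywhere unramified $2i$-stable homomorphism $f:U\to\Delta_i$. For $i=0$ take $U=\cG$.

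Suppose that $f$ is given, and put $L:=\Omega^U$. The obstruction to lifting $f$ to a homomorphism $G_L\to\Delta_{i+1}$ lies in $H^2(L,\ZZ/p)\cong\mathrm{Br}(L)[p]$. It is locally trivial because $f$ is unramified, so it vanishes. At each place a lift differs from an unramified local lift by a character with values in the kernel. By Step 2 we can twist the lift so that it ramifies only at silent places. It then factors through $U$. Step 4 gives a $(2i+1)$-stable homomorphism to $\Delta_{i+1}$ under which all inertia groups have image of order at most $p$. We again call it $f$, and call its domain $U$.

It remains to remove the ramification, as in Abhyankar's lemma. By Step 2 there is a character $\eta:U\to\ZZ/p$ that ramifies wherever $f$ does. Apply Step 4 with $j=2i+2$, $\tilde\Delta=\Delta_{i+1}\times\ZZ/p$ and $\tilde f=(f,\eta)$. Then $(f,\eta+\lambda)$ is $j$-stable on $U'$. Hence $f$ is $j$-stable on $U'':=\ker(\eta+\lambda)$.

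We check that $f$ is unramified on $U''$. Let $I\le\cG$ be an inertia group with $f(I\cap U)\ne1$. It is tame, hence procyclic. If $\chi_j(I)\ne0$, then $\chi_j(I)=\ZZ/p^m$, and so $I\cap U'\subseteq I^{p^n}\subseteq\ker\tilde f$. If $\chi_j(I)=0$, then $\eta+\lambda=\eta\ne0$ on $I\cap U$, and so $I\cap U''=(I\cap U)^p$. In both cases $f(I\cap U'')=1$. This completes the inductive step.

Each of the $d$ applications of Step 4 has $[U:U']\le p^{n(e)}$. So all the integers $e$ and $n(e)$ that occur are bounded in terms of $r$ and $|P|$ alone, and we may choose $m$ larger than all of them. At the end we have an unramified $d$-stable homomorphism $f:U\to P$. As $U_d=U$, the fields $k:=\Omega^U$ and $F:=\Omega^{\ker f}$ have the same positive Selmer rank. The remaining properties hold because $k/\QQ$ is unramified at $q$.
\end{proof}

\subsection{The proof of Theorem \ref{sharp}}\label{pfsharp}
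Take $E$ and $F/k$ from Proposition \ref{nogrowth}, and put $s:=\srk(E/k)>0$. Let $M$ be a $\ZZ[P]$-lattice. The twist $M\otimes E$ becomes a power of $E$ over the unramified extension $F$. Since N\'eron models commute with unramified base change, it satisfies (a)--(f). The group $P$ acts trivially on $\oX(E/F)$. So by Lemma \ref{ext},
\begin{equation}\label{realise}
\oX(M\otimes E/F)\cong(M_p^*)^s,\qquad C_F(N\otimes M\otimes E/F^H)\cong H^1(H,N\otimes M)^s.
\end{equation}
Lattices that span isomorphic $\QQ[P]$-modules give isogenous twists. It remains to choose the lattices.

\subsubsection{Claim (i)}
We use the relation module, as Endo and Miyata do in \cite{EM}. Choose an exact sequence
\[
0\to M\to\ZZ[P]^\delta\to\ZZ[P]\to\ZZ\to0,
\]
and put $M':=\ZZ\oplus\ZZ[P]^{\delta-1}$. Then $\QQ\otimes M\cong\QQ\otimes M'$. For all $H\le P$ we have $H^1(H,M)=\hat H^{-1}(H,\ZZ)=0$ and $H^1(H,M')=0$.

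On the other hand $H^2(P,M_p)=\ZZ/|P|$. For a permutation lattice, $H^2$ is a sum of groups $\Hom(H,\QQ/\ZZ)$, and its exponent is less than $|P|$ because $P$ is not cyclic. So $M_p$ is not a trivial source module, and neither is $(M_p^*)^s$. Take $A=M\otimes E$ and $A'=M'\otimes E$.

\subsubsection{Claim (ii)}\label{lambda}
Let $\Delta=\langle g_1,g_2\rangle\cong(\ZZ/p)^2$, and let $\lambda\in\overline{\FF}_p$ have degree $n>1$ over $\FF_p$. Let $V_\lambda$ be $\FF_p(\lambda)[t]/(t^p)$, with $g_1$ acting as $1+\lambda t$ and $g_2$ as $1+t$. Let $M_\lambda$ be the kernel of a surjection $\ZZ[\Delta]^n\to V_\lambda$.

The element $g_1^ag_2^b-1$ acts as $(a\lambda+b)t$ modulo $t^2$. So $V_\lambda$ is free over $\FF_p[H]$ for each $H\le\Delta$ of order $p$. The norm element of $\Delta$ acts as a multiple of $t^{2p-2}=0$, so $\hat H^0(\Delta,V_\lambda)\ne0$. Hence $(M_\lambda)_p$ is free over every proper subgroup of $\Delta$, but not over $\Delta$.

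Embed $\Delta$ in $P$ and let $M$ be induced from $M_\lambda$. By Mackey's formula, $M_p$ is free over every subgroup of order $p$ and is not projective. By \eqref{realise}, $A=M\otimes E$ has the required properties.

\subsubsection{Claim (iii)}
We use Koszul objects to produce maps that vanish on cohomology, following \cite{BIKO}. We may assume that $\ZZ$ is a summand of $N$. We work in the stable category of $\ZZ[P]$-lattices, in which the maps $B\to B'[i]$ form the group $\hat H^i(P,\Hom(B,B'))$.

The even cohomology ring $R:=H^{2*}(P,\ZZ)$ is noetherian and $\mathcal H:=H^*(P,N)$ is a finitely generated $R$-module (Evens). The Krull dimension of $R/p$ is the largest rank of an elementary abelian subgroup (Quillen), and so is at least $3$. For these facts see \cite[Chapters 4 and 5]{Ben}.

By prime avoidance there are homogeneous $\alpha,\beta\in R$, of positive degrees $a$ and $b$, such that in large degrees $\alpha$ is injective on $\mathcal H$ and $\beta$ is injective on $\mathcal H/\alpha\mathcal H$. Form exact triangles
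\[
\ZZ\xrightarrow{\alpha}\ZZ[a]\to B_1\xrightarrow{g}\ZZ[1],\qquad
B_1\xrightarrow{\beta}B_1[b]\to B_2\xrightarrow{h}B_1[1].
\]
Then $g$ and $h$ induce zero on $H^i(P,N\otimes-)$ for large $i$.

We claim that $g[1]h\ne0$. Otherwise $g=\beta g'$ for a map $g'$ from $B_1$ to a shift of $\ZZ$. In large degrees $\alpha$ is injective on $H^*(P,\ZZ)$. In those degrees $\xi\mapsto\xi g$ therefore identifies $H^*(P,\ZZ)/\alpha$ with the group of maps from $B_1$ to shifts of $\ZZ$. For $\xi\in R$ of large degree we can then write $\xi g'=\xi'g$, and we get $\xi-\beta\xi'\in\alpha R$. So $R/(p,\alpha,\beta)$ is finite, which contradicts $\dim R/p\ge3$.

For large $n$ choose lattices $B$, $B'$ and $B''$ representing $\ZZ[n+1]$, $B_2[n]$ and $B_1[n]$. Then $h[n]$ defines an extension $0\to B''\to M''\to B'\to0$. Its push-out along $g[n]$ is a non-split extension $0\to B\to M\to B'\to0$. Put $M':=B\oplus B'$ and $\Phi:=H^1(P,N\otimes-)$.

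Both extensions stay short exact under $\Phi$, because their connecting maps factor through $h$. The map $\Phi(B'')\to\Phi(B)$ is zero. So $\Phi(M'')\to\Phi(M)$ factors through $\Phi(B')$, and this splits the second sequence. Thus $\Phi(M)\cong\Phi(M')$ as $\End_P(N)$-modules.

However, the identity of $B'$ does not lift stably to $M$. Hence $\hat H^0(P,\Hom(B',M))$ has smaller order than $\hat H^0(P,\Hom(B',M'))$, and so $M_p^s\not\cong(M'_p)^s$. By \eqref{realise} we may take $A=M\otimes E$ and $A'=M'\otimes E$. \qed

\section{Examples}

\subsection{The local terms}\label{exf}
Take $p=2$, $k=\QQ$ and $F=\QQ(\sqrt{17})$, and let $E$ be the curve $y^2+y=x^3-x^2$ of conductor $11$. It has $E(\QQ)\cong\ZZ/5$, trivial Tamagawa numbers and $X(E/\QQ)=0$ \cite{Cre}. Only $17$ ramifies in $F$, so (a)--(e) hold. Also $T^F(E/\QQ)=0$.

We have $E(F)[2]=0$, the prime $2$ splits in $F$, and $|E(\FF_2)|=5$. So all torsion points of $E(F)$ are rational, and the point $(2,(-1+\sqrt{17})/2)$ has infinite order. Thus $\oX(E/F)$ is a non-zero lattice on which $G$ acts by $-1$, and it is not a trivial source module.

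This shows that (a)--(e) alone do not suffice for \cite[Theorem 2.7(ii)]{BMW}. Here $|E(\FF_{17})|=20$, and the obstruction is the group $\cL_F(E/\QQ)$ in Proposition \ref{descent}.

\subsection{The proof of Theorem \ref{cm}}\label{pfcm}
The quadratic twists of $y^2=x^3-x$ by $1,5,6,30$ have analytic ranks $0,1,1,1$ \cite{Cre}. By the theorems of Gross--Zagier and Kolyvagin \cite{Kol}, these are also their ranks, and their Tate--Shafarevich groups are finite.

We use \S\ref{heights} with $k_0=k$ and $m=1$. For large $p$ we have $X(E/k)\cong\ZZ_p^3$, and $S$ is the sum of the three non-trivial characters of $G_{k/\QQ}$. Since $\sqrt{-1}\notin k$, the Galois image on $W$ is the normaliser of a Cartan subgroup for large $p$. So $(*)$ holds with $\sigma$ acting as $-1$.

Choose an involution $\tau\in G_{k/\QQ}$ outside the decomposition group of $p$, and take $\Sigma$ to be $\tau$-stable. Let $e_0,e_1,e_2$ be a basis of $S^\vee$ on which $\tau$ has eigenvalues $1,-1,-1$. By Lemma \ref{height}(i) there are $\chi_1,\chi_2\in\cX$ with
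\[
h_{\chi_i}=e_0\otimes e_i+e_i\otimes e_0.
\]
The involution $\tau$ negates these forms, so we may replace $\chi_i$ by $(\chi_i-\tau\chi_i)/2$. The field $F$ cut out by $\chi_1$ and $\chi_2$ then has group $P\cong(\ZZ/p)^2$ over $k$ and is dihedral over $k^\tau$. Conditions (a)--(f) hold for $E$.

The extension $F/k$ is unramified at the bad places, the $p$-adic places split in $k/k^\tau$, and $\srk(E/k)$ is odd. Under these conditions Mazur and Rubin \cite[Theorem B]{MR2} prove that every character of $P$ occurs in $\overline{\QQ}_p\otimes X(E/F)$. Therefore
\begin{equation}\label{lower}
\srk(E/L)\ge[L:k]+2\qquad\text{for }k\subseteq L\subseteq F.
\end{equation}

We now prove a matching upper bound for $\dim S(L)$. Filter $Z:=S(F)^\vee=X(E/F)/p$ by the powers of the augmentation ideal. Then $\gr Z$ is generated by $e_0,e_1,e_2$ over $\FF_p[t_1,t_2]/(t_1^p,t_2^p)$, where $t_i$ is the class of $g_i-1$. By duality, Lemma \ref{height}(ii) says that
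\[
t_1h_{\chi_1}(\cdot,y)+t_2h_{\chi_2}(\cdot,y)=0\quad\text{in }\gr^1Z
\]
for every $y\in S$. So $\gr Z$ is a quotient of the module $Z_0$ with generators $e_0,e_1,e_2$ and relations
\[
t_1e_0=t_2e_0=t_1e_1+t_2e_2=0.
\]
We have $\dim Z_0=1+2p^2-(p^2-1)=p^2+2$. For each non-zero linear form $t$ we have $\dim Z_0/tZ_0=1+2p-(p-1)=p+2$. By \eqref{control} it follows that $\dim X(E/L)/p\le[L:k]+2$ for all $L$. Comparison with \eqref{lower} shows that $T(E/L)=0$ for all $L$, and that $\gr Z=Z_0$.

A trivial source module over a $p$-group is a permutation module. A permutation $\FF_p[P]$-module with three orbits and dimension $p^2+2$ is $\FF_p[P]\oplus\FF_p^2$, and its first graded piece has dimension $2$. But $\gr^1Z$ has dimension $3$. This proves (i).

For (ii), put $X:=X(E/F)$ and $A_\lambda:=M_\lambda\otimes E$, with $M_\lambda$ as in \S\ref{lambda}. Then $X(A_\lambda/F)$ is the lattice dual to $M_\lambda\otimes X^*$. Proposition \ref{descent}(iii) and Lemma \ref{ext} give
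\[
T(A_\lambda/F^H)^\vee\cong H^1(H,M_\lambda\otimes X^*)\cong\hat H^0(H,V_\lambda\otimes X^*).
\]
This is zero for $H\ne P$. For $H=P$ it is an $\FF_p(\lambda)$-vector space of dimension at most $p(p^2+2)$. So for large $n$ there are non-conjugate $\lambda$ and $\mu$ of degree $n$ with $T(A_\lambda/k)\cong T(A_\mu/k)$. The varieties $A_\lambda$ and $A_\mu$ are isogenous.

We distinguish their lattices by rank varieties \cite[Chapter 5]{Ben}. The variety of $V_\lambda$ is the union of the lines spanned by $(1,-\lambda')$, for $\lambda'$ conjugate to $\lambda$. The exact sequence
\[
0\to V_\lambda\to M_\lambda/p\to\FF_p[P]^n\to V_\lambda\to0
\]
shows that the variety of $M_\lambda/p$ lies in this union. It is non-zero, because $M_\lambda/p$ is not free. The variety of $X^*/p$ is the whole plane, because its dimension $p^2+2$ is prime to $p$. The variety of a tensor product is the intersection of the varieties. Hence $(M_\lambda\otimes X^*)/p$ and $(M_\mu\otimes X^*)/p$ have different varieties, and $\oX(A_\lambda/F)\not\cong\oX(A_\mu/F)$. \qed

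\end{document}
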